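# Regression Discontinuity Designs under Optimal Manipulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the validity of regression discontinuity designs from the decision problem of the units who manipulate the score. Units choose optimally from arbitrary menus of score distributions. If they prefer treatment, then at almost every cutoff a continuous density implies identification and a discontinuous density yields valid trimming bounds, whatever the manipulation technology. For preferences of either sign, local randomization holds if and only if a small error about the location of the cutoff costs the units nothing to first order. When units steer a Brownian score by costly effort, this happens if and only if the cost of effort is superquadratic. Among power costs, the quadratic is the only one under which manipulation can break identification and leave the density continuous.

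---

A regression discontinuity (RD) design compares units on the two sides of a cutoff, and these units often know the cutoff and care where they land. Researchers defend the comparison in two ways. They argue that units lack precise control over the score (Lee, 2008), and they test whether its density is continuous (McCrary, 2008). Both defenses rely on assumptions about the result of manipulation: that each type's density remains continuous, or that any sorting runs in one direction. This study asks when those assumptions follow from the incentives to manipulate.

Consider a student who wants to pass an examination. She may study, cheat, retake the test, appeal the grade or drop out. Some of these actions lower her score, and the researcher knows neither the full list nor the costs. We show that the researcher does not need to know them. If students choose optimally and prefer passing, then every kind of student is at least as common just above the cutoff as just below it. Imbalances therefore cannot cancel, and a continuous density implies identification (Theorem 1). The conclusion holds outside a Lebesgue-null set of cutoffs, and at every cutoff when scores contain a continuously distributed baseline.

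The argument compares the student's choice with what she would have chosen under a slightly different cutoff. It produces an identity (Proposition 1): the imbalance at the cutoff equals the marginal regret from preparing for the wrong cutoff. This gives a necessary and sufficient condition for local randomization in terms of payoffs.

We then determine exactly when the condition holds if units watch their score evolve and adjust their effort until a deadline. Noise arrives up to the last instant, so one might expect local randomization. It holds if and only if the cost of effort $C(x)$ satisfies $C(x)/x^2\to\infty$ (Theorem 2). In particular, it fails under quadratic costs. For costs proportional to $x^p$, the density test is valid under every pattern of incentives if and only if $p\ne2$ (Theorem 3).

## I. Related literature and contributions

This study adds to two lines of research. The first concerns identification. Hahn, Todd and van der Klaauw (2001) identify the treatment effect from the continuity of mean potential outcomes. Lee (2008) obtains that continuity from a continuous score density for each type, which Lee and Lemieux (2010) interpret as imprecise control. Urquiola and Verhoogen (2009) and Bajari et al. (2011) study specific economic models that generate sorting. Imai, Nishida and Okamoto (2026) study behavioral responses to a threshold while maintaining continuity. To our knowledge, Corollary 1 and Theorem 2 are the first necessary and sufficient conditions for local randomization in terms of the units' decision problem.

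The second concerns diagnostics and bounds. McCrary (2008) suggests that the density test is informative when manipulation moves scores monotonically. Ishihara and Sawada (2020), our starting point, show that monotone movement is neither necessary nor sufficient. They validate the test by restricting where precise manipulators come from and where they land. Gerard, Rokkanen and Rothe (2020) derive sharp bounds by assuming that the units above the cutoff consist of those below it plus an always-assigned group. Hait (2026) validates the test in a particular model of one-directional score feedback. In these papers one-sidedness is assumed of the scores. We derive it from preferences, with no restriction on how actions move scores. The earlier conditions do not require optimization, so they remain useful where ours fail.

Several of our tools are borrowed. Proposition 1 is an envelope argument in the spirit of Milgrom and Segal (2002), with the cutoff as the parameter. The solution under quadratic effort costs is classical (Föllmer, 1985) and is used for rank-based rewards by Bayraktar and Zhang (2021). A quadratic nonlinearity is also known to be critical for the scaling of related convection–diffusion equations (Escobedo and Zuazua, 1991). Our proof for general costs does not use those equations.

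## II. Identification conditions from optimal choice

Treatment is $D=1\{R\ge c\}$ for a score $R$ and a cutoff $c$, and we observe $Y=Y(D)$ and covariates $W$. The average effect at the cutoff is identified under the continuity condition

$$E[Y(d)\mid R=c_-]=E[Y(d)\mid R=c_+],\qquad d\in\{0,1\},\tag{1}$$

where $c_\pm$ denotes one-sided limits.

As in Lee (2008), each unit has an unobserved type $\theta$ that determines $(Y(0),Y(1),W)$. The unit has an arbitrary menu of actions. Action $a$ yields a score distribution $Q_{\theta,a}$ and a baseline payoff $v_{\theta,a}$, which is bounded above over the menu. The baseline payoff includes all costs and any direct taste for the score. We allow $Q_{\theta,a}$ to have mass below one, the remainder being attrition without treatment. Treatment is worth a prize $\beta=\beta(\theta)\neq0$. The payoff and the value are

$$\pi_\theta(a,c)=v_{\theta,a}+\beta\,Q_{\theta,a}([c,\infty)),\qquad V_\theta(c)=\sup_a\pi_\theta(a,c).$$

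**Assumption 1 (Optimal manipulation).** *The distribution of types, the menus, the baseline payoffs and the prizes do not depend on $c$. At the cutoff in force, each unit takes an action $a^*$ that attains $V_\theta(c)$, and given $\theta$ its score is drawn from $Q_{\theta,a^*}$.*

A unit that does not respond to the cutoff is represented by a menu with one action. Actions may be randomized or may be contingent plans. Measurability conditions are in Appendix A.

A *characteristic* is a bounded function $Z$ of the type. Its imbalance at bandwidth $h$ is

$$I_h(Z)=\frac{E[Z1\{c\le R<c+h\}]-E[Z1\{c-h\le R<c\}]}{h}.$$

When the limits exist, $I_h(1)\to f_R(c_+)-f_R(c_-)$, where $f_R$ is the density of $R$. More generally, $I_h(Z)$ converges to the jump in $f_R(r)E[Z\mid R=r]$.

Two further objects drive the analysis. The first is the *regret* from keeping the action $a^*$ when the cutoff moves by $h$:

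$$\rho^\pm(h)=\frac{V_\theta(c\pm h)-\pi_\theta(a^*,c\pm h)}{|\beta|}\ge0,\qquad \rho(h)=\rho^+(h)+\rho^-(h).$$

The second is the normalized value

$$u_\theta(c)=\frac{V_\theta(c)-\sup_a v_{\theta,a}}{\beta},\qquad G_Z(c)=E[Z\,u_\theta(c)].$$

For either sign of $\beta$, the function $u_\theta$ is nonincreasing and takes values in $[0,1]$. We call $Z$ *regular at $c$* if $G_Z$ is differentiable at $c$. This property depends only on the primitives. The next assumption guarantees it at every cutoff.

**Assumption 2 (Continuous baseline).** *The type is $\theta=(S,\xi)$. The prize, $(Y(0),Y(1),W)$, and the menu of distributions of $R-S$ with their baseline payoffs depend only on $\xi$. Given $\xi$, the baseline $S$ has a continuous density $q(\cdot\mid\xi)$ bounded by a constant $\bar q$.*

**Proposition 1.** *Let Assumption 1 hold. Each characteristic is regular at almost every cutoff. Under Assumption 2, each bounded function of $\xi$ is regular at every cutoff. If $Z$ is regular at $c$, then as $h\downarrow0$,*

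$$I_h(Z)=\frac{E[Z\operatorname{sgn}(\beta)\,\rho(h)]}{h}+o(1).\tag{2}$$

*Proof.* Splitting $Z$ into its positive and negative parts writes $G_Z$ as a difference of monotone functions. Hence $G_Z$ is differentiable almost everywhere.

Under Assumption 2, $u_\theta(c)=\bar u_\xi(c-S)$ for a nonincreasing function $\bar u_\xi$. Let $m_\xi$ be the Stieltjes measure of $-\bar u_\xi$, which has mass at most one. For a bounded function $Z$ of $\xi$,

$$G_Z(c)=E\Big[Z\Big\{\bar u_\xi(\infty)+\int P(S>c-y\mid\xi)\,m_\xi(dy)\Big\}\Big].$$

By bounded convergence, at every $c$,

$$G_Z'(c)=-E\Big[Z\int q(c-y\mid\xi)\,m_\xi(dy)\Big].\tag{3}$$

Now write $Q=Q_{\theta,a^*}$. Optimality at $c$ gives $\pi_\theta(a^*,c+h)=V_\theta(c)-\beta Q([c,c+h))$ and $\pi_\theta(a^*,c-h)=V_\theta(c)+\beta Q([c-h,c))$. Substituting into the definition of regret,

$$\begin{aligned}Q([c,c+h))&=u_\theta(c)-u_\theta(c+h)+\operatorname{sgn}(\beta)\rho^+(h),\\ Q([c-h,c))&=u_\theta(c-h)-u_\theta(c)-\operatorname{sgn}(\beta)\rho^-(h).\end{aligned}\tag{4}$$

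Subtract the second line from the first, multiply by $Z/h$ and take expectations. The result is (2) with remainder $-\{G_Z(c+h)-2G_Z(c)+G_Z(c-h)\}/h$, which vanishes when $G_Z$ is differentiable at $c$. ∎

We say that the design is *locally randomized at $c$* if $I_h(Z)\to0$ for every characteristic that is regular at $c$. Some restriction on $Z$ is unavoidable: when scores are fixed, treatment status is itself a function of the type. Applied to $Z=1$ and to bounded $Z=Y(d)$, local randomization gives a continuous density and condition (1) whenever the limits exist and the density is positive.

**Corollary 1.** *Let Assumption 1 hold and let $\operatorname{sgn}(\beta)$ be regular at $c$. The design is locally randomized at $c$ if and only if $E[\rho(h)]=o(h)$.*

*Proof.* Sufficiency follows from (2) because $Z$ is bounded. For necessity, take $Z=\operatorname{sgn}(\beta)$. ∎

Thus the cutoff may matter a great deal to behavior without harming the design. Harm arises exactly when the *precise location* of the cutoff has first-order value.

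**Example 1.** A student with $\beta=3$ chooses $x\ge-1$ at cost $x+1$ and receives a score uniform on $[x,x+1]$. For $c\in(-1,1)$ her unique optimum is $x=c$. Her score is noisy, but she regrets a small error about the cutoff in either direction: $\rho^+(h)=2h/3$ and $\rho^-(h)=h/3$. In agreement with (2), her density jumps by one at the cutoff.

## III. Manipulation-robust RD designs from preferences

Following Ishihara and Sawada (2020), we call a design *manipulation-robust* when a continuous density implies identification. The obstacle is cancellation: one kind of unit may be overrepresented above the cutoff and another kind below it. Because regret is nonnegative, identity (2) shows that each kind can be overrepresented only on the side it prefers.

Let $P_-$ and $P_+$ be the limiting distributions of $(Y(0),Y(1),W)$ just below and just above the cutoff. Assumption A2 in the Appendix states the usual conditions for these limits to exist.

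**Theorem 1.** *Let Assumption 1 hold with $\beta>0$ almost surely. There is a Lebesgue-null set of cutoffs, determined by the primitives and empty under Assumption 2, such that the following hold at every other cutoff at which Assumption A2 holds.*

*(i) $f_R(c_-)P_-\le f_R(c_+)P_+$ as measures.*

*(ii) If $f_R(c_-)=f_R(c_+)$, then $P_-=P_+$. Hence (1) holds and the covariates are balanced.*

*(iii) Let $\tau=1-f_R(c_-)/f_R(c_+)$, and let $F_+$ be the distribution function of $Y$ just above the cutoff. Then*

$$\frac1{1-\tau}\int_0^{1-\tau}F_+^{-1}(t)\,dt\ \le\ E[Y(1)\mid R=c_-]\ \le\ \frac1{1-\tau}\int_\tau^1F_+^{-1}(t)\,dt.$$

*Subtracting $E[Y\mid R=c_-]$ bounds the average effect for the units just below the cutoff.*

The proof is in Appendix A. The bounds in (iii) are those of Gerard, Rokkanen and Rothe (2020), who build on Horowitz and Manski (1995). The new content is (i), which turns their mixture assumption into a consequence of optimization.

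The exceptional set cannot be dropped, because the primitives may be discontinuous at a particular score even when nobody manipulates. The next result shows that neither the conclusion nor the sign restriction can be improved.

**Proposition 2.** *Fix $f_-,f_+>0$ and distributions $P_-,P_+$ with finite means. If $f_-P_-\le f_+P_+$, some population satisfying Assumption 1 with $\beta>0$ produces these limits at every cutoff in an interval, up to a common factor in the densities. If both signs of $\beta$ are allowed, the same is true without the inequality.*

The baseline model keeps the prize and the potential outcomes fixed across actions. When scores are noisy, both restrictions can be removed.

**Proposition 3.** *Let the payoff be $v_{\theta,a}+\int_{[c,\infty)}b_{\theta,a}(r)\,Q_{\theta,a}(dr)$, with $b_{\theta,a}$ positive and continuous and with $V_\theta$ finite. Maintain Assumption 1. Suppose every $Q_{\theta,a}$ has a density bounded by $\bar f(\theta)$, where $E[\bar f(\theta)]<\infty$. Allow $(Y(0),Y(1),W)$ to be random, with a distribution given $(\theta,a,R=r)$ that is weakly continuous in $r$. Then (i)–(iii) of Theorem 1 hold at almost every cutoff at which Assumption A2 holds.*

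Here effort may affect later outcomes directly, and a student may be uncertain about an ability that affects both her score and her earnings.

## IV. Manipulation-robust RD designs with dynamic effort

We now apply Corollary 1 to units who can react to their score. The score evolves as

$$X_t=S+\int_0^t\alpha_w\,dw+B_t,\qquad R=X_1,$$

where $B$ is a standard Brownian motion and $\alpha$ is effort. An action is any progressively measurable effort process, on any filtered space on which $B$ is a Brownian motion. Its baseline payoff is $-E\int_0^1C(|\alpha_t|)\,dt$.

**Assumption 3 (Dynamic effort).** *Assumptions 1 and 2 hold with these menus, $q>0$ and $0<|\beta|\le\bar\beta$. The cost $C:[0,\infty)\to[0,\infty]$ is convex and lower semicontinuous, vanishes only at zero, and satisfies $C(x)/x\to\infty$.*

Prizes may have either sign and may be correlated with outcomes. Capacity limits are allowed. Our results apply to any optimal strategies, whose existence is discussed in Appendix B.

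**Example 2.** Let $C(x)=\kappa x^2/2$. The relative entropy of the law of $X$ with respect to its no-effort law is at most $\frac12E\int\alpha_t^2\,dt$. Every law with finite relative entropy is attained with equality (Föllmer, 1985; Lehec, 2013). By the Gibbs variational principle, the optimal law reweights the no-effort law in proportion to $\exp(\beta D/\kappa)$. Each type's score density therefore jumps by the factor $\exp(\beta/\kappa)$ at the cutoff. This happens although effort changes the probability of any event by at most a bounded factor.

Now let $S\sim N(c,1)$, and let $\beta=\pm\kappa$ with equal probabilities, independently of $S$. The two groups are mirror images, so $f_R$ is continuous at $c$. The share of the group with $\beta>0$ jumps from $1/(1+e)$ to $e/(1+e)$. With $Y(0)=Y(1)=1\{\beta>0\}$, the treatment effect is zero and the RD contrast is $(e-1)/(e+1)\approx0.46$.

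The example lies exactly on the boundary. With time $s$ remaining, spending the entire prize buys a displacement of $sC^{-1}(|\beta|/s)$, while the remaining noise has size $\sqrt s$. The design is locally randomized precisely when the noise eventually dominates.

**Theorem 2.** *Under Assumption 3, at every cutoff, the design is locally randomized if and only if $C(x)/x^2\to\infty$ as $x\to\infty$. More precisely:*

*(i) If $C(x)/x^2\to\infty$, then $I_h(Z)\to0$ uniformly over characteristics with $|Z|\le1$.*

*(ii) Otherwise, $\limsup_{h\downarrow0}I_h(\operatorname{sgn}\beta)>0$.*

**Theorem 3.** *Let Assumption 3 hold with $C(x)=\kappa x^p$. If $1<p<2$, then*

$$\limsup_{h\downarrow0}\frac{P(|R-c|\le h)}{h}=\infty.$$

*Consequently, among power costs, a density continuous at $c$ implies local randomization for every distribution of types if and only if $p\neq2$.*

The proofs are in Appendix B. Manipulation is harmless for $p>2$ and always visible in the score distribution for $p<2$. Only at $p=2$ can it be both harmful and invisible at the cutoff.

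The positive result uses little more than the fact that nobody spends more than the stake. It therefore extends to contests.

**Corollary 2.** *Suppose finitely many parties observe the same history and their efforts add up to $\alpha$. Each has a bounded prize of either sign and a cost with $C(x)/x^2\to\infty$. In any Nash equilibrium with $P(|R-c|\le h)=O(h)$, we have $I_h(Z)\to0$ for every bounded $Z$ determined at time zero.*

## V. Discussion for empirical practice

### A. Arguments for the density test

Under Theorem 1, the researcher must argue that units choose optimally, that none who respond to the cutoff prefers the untreated side, and that the cutoff is not special for the primitives. She need not list the ways in which scores can be changed. The preference condition is natural when crossing the cutoff confers eligibility for a benefit that can be declined at no cost. The score may also be an index of several scores, such as their minimum, in which case the result concerns the effect pooled along the boundary. Part (i) is testable: no subgroup defined by covariates may have a downward jump in its density.

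The condition on the cutoff has content. A round number at which scores heap, or a threshold shared with another program, may belong to the exceptional set. Menus must also be free of the cutoff. A rule that allows only failing students to retake a test violates this requirement, unless passing students would not want to retake it anyway. That qualification is plausible for pass-or-fail credentials such as the one studied by Jepsen, Mueser and Troske (2016).

### B. Arguments from imprecise control

Noise in the score does not by itself justify a design when units see the score before it is final, as with sales quotas, earnings targets or race times. The relevant question is how quickly the cost of last-minute effort rises. This bears on the debate over sorting in close elections (Caughey and Sekhon, 2011; Eggers et al., 2015). In our model, Corollary 2 shows that campaigning with superquadratic costs and a bounded density of margins cannot produce sorting, even when the candidates observe the margin continuously and differ in resources. It does not cover recounts or challenges after the vote.

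## VI. Conclusion

For optimizing units, sorting at a cutoff measures the value of knowing exactly where the cutoff is. This identity validates the density test and the trimming bounds from a sign restriction on preferences. With dynamic effort, it places the boundary of local randomization at quadratic costs.

The analysis has limits. It assumes exact optimization, and it concerns population quantities, so a density test that fails to reject in a sample does not establish continuity. Theorem 1 is uninformative for discrete scores, whose support is a null set. Theorems 2 and 3 assume Brownian noise with a variance that units cannot control. Approximate optimization and risk taking are natural subjects for further work.

## Appendix A. Regularity conditions and proofs

**Assumption A1.** *The prize and $\sup_av_{\theta,a}$ are measurable in $\theta$, and $V_\theta(c)$ is measurable in $(\theta,c)$. At the cutoff in force, $\theta\mapsto Q_{\theta,a^*}$ is a measurable kernel.* This is maintained throughout.

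**Assumption A2.** *Near $c$, the score has a density with positive and finite one-sided limits at $c$. The distribution of $(Y(0),Y(1),W)$ given $R=r$ converges weakly to $P_\pm$ as $r\to c_\pm$. Under these distributions, $Y(0)$ and $Y(1)$ are uniformly integrable.*

*Proof of Theorem 1.* Let $\Psi$ be a countable set of nonnegative, compactly supported continuous functions that is uniformly dense among all such functions. For $\psi\in\Psi$, put $Z_\psi=\psi(Y(0),Y(1),W)$. By Proposition 1, the cutoffs at which some $Z_\psi$ is not regular form a null set, which is empty under Assumption 2. At any other cutoff, (2) and Assumption A2 give

$$f_R(c_+)\int\psi\,dP_+-f_R(c_-)\int\psi\,dP_-=\lim_{h\downarrow0}I_h(Z_\psi)=\lim_{h\downarrow0}\frac{E[Z_\psi\,\rho(h)]}h\ge0.$$

Since $\Psi$ is dense, (i) follows. Two ordered measures with the same finite mass are equal, and uniform integrability carries this equality over to the means in (1). This proves (ii). Finally, (i) says that $P_-$ has a density with respect to $P_+$ bounded by $1/(1-\tau)$. Among such densities, the mean of $Y(1)$ is smallest when all weight is placed on the lowest $1-\tau$ share of outcomes, and largest when it is placed on the highest. This proves (iii). ∎

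*Proof of Proposition 2.* Take a mass $2f_-$ of units whose only action gives a score uniform on $(-1,1)$, with outcomes and covariates distributed as $P_-$. Add units with the menu of Example 1, whose outcomes and covariates are distributed according to the finite measure $f_+P_+-f_-P_-$. At any $c\in(-1,1)$ the added units have density one on $[c,c+1]$. Normalizing the total mass gives the first claim.

For the second, take a mass $f_+$ of the units of Example 1 with distribution $P_+$. Add a mass $f_-$ of their mirror images with distribution $P_-$. These have $\beta=-3$ and choose a score uniform on $[x-1,x]$, with $x\le1$, at cost $1-x$. They also choose $x=c$. ∎

*Proof of Proposition 3.* Each $V_\theta$ is monotone. By Fubini's theorem, for almost every $c$, it is differentiable at $c$ for almost every $\theta$. Fix such a pair, and let $Q$ and $b$ belong to the chosen action. Optimality gives

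$$\int_{[c-h,c)}b\,dQ\le V_\theta(c-h)-V_\theta(c),\qquad\int_{[c,c+h)}b\,dQ\ge V_\theta(c)-V_\theta(c+h).$$

Because $b$ is positive and continuous,

$$\limsup_{h\downarrow0}\frac{Q([c-h,c))}h\le-\frac{V_\theta'(c)}{b(c)}\le\liminf_{h\downarrow0}\frac{Q([c,c+h))}h.$$

Let $Z=\psi(Y(0),Y(1),W)$ with $\psi$ continuous and $0\le\psi\le1$, and put $m(r)=E[Z\mid\theta,a^*,R=r]$. Since $m$ is continuous and $Q$ has a bounded density, the imbalance conditional on $\theta$ equals

$$m(c)\,\frac{Q([c,c+h))-Q([c-h,c))}h+o(1).$$

Its lower limit is nonnegative, and it is bounded below by $-\bar f(\theta)$. Fatou's lemma gives $\liminf I_h(Z)\ge0$. Conclude as in Theorem 1. ∎

## Appendix B. Proofs for dynamic effort

### B.1. Preliminaries

Optimal strategies exist when $\beta>0$, by the usual compactness argument. Along a maximizing sequence the expected cost is bounded, so superlinearity of $C$ makes the laws of $(B,\int_0^\cdot\alpha)$ tight. In the limit, $B$ remains a Brownian motion in the filtration generated by the pair. The cost is lower semicontinuous and the event $\{R\ge c\}$ is closed, so the limit is optimal. The maximizers form a compact set and admit a measurable selection. For $\beta<0$, the reflected solution is optimal provided it has no atom at $c$. By Girsanov's theorem, this holds whenever $C$ grows at least quadratically.

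Set $c=0$. We work on a space with filtration $(\mathcal F_t)$ in which $\theta$ is $\mathcal F_0$-measurable. A unit can stop all effort at a stopping time $T$, on any event in $\mathcal F_T$. Optimality therefore implies

$$E\Big[\int_T^1C(|\alpha_t|)\,dt\,\Big|\,\mathcal F_T\Big]\le E\big[\beta\,(1\{R\ge0\}-1\{X_T+B_1-B_T\ge0\})\mid\mathcal F_T\big]\le\bar\beta.\tag{5}$$

For a time scale $s\in(0,1)$ and a length scale $\ell>0$, define

$$U_0=\frac{X_{1-s}}\ell,\qquad U_1=\frac R\ell,\qquad N=\frac{B_1-B_{1-s}}\ell,$$

$$\Delta=\frac1\ell\int_{1-s}^1|\alpha_t|\,dt,\qquad K=\int_{1-s}^1C(|\alpha_t|)\,dt.$$

Let $\mathcal G=\mathcal F_{1-s}$, and let $\mu=P/\ell$ be the rescaled measure. Then $|U_1-U_0-N|\le\Delta$, and $N$ is normal with variance $s/\ell^2$ and independent of $\mathcal G$. Below, $A$ is a constant that does not depend on $s$, $\ell$ or $L$, and $\Phi$ is the standard normal distribution function.

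**Lemma 1.** *(a) If $E[\ell^{-1}\int_t^1|\alpha_w|\,dw\mid\mathcal F_t]\le m$ for all $t\ge1-s$, then $E[\Delta^j\mid\mathcal G]\le j!\,m^j$ for all integers $j\ge1$.*

*(b) If $E[(U_1-U_0)^2\mid\mathcal G]\le M^2$ and $P(|R|\le r)\le\Gamma r$ for all $r\ge\ell$, then for $L\ge1$,*

$$\mu(|U_0|\le L)\le A\Gamma L,\qquad\int_{|U_0|>L}U_0^{-2}\,d\mu\le\frac{A\Gamma}L,$$

*where $A$ depends only on $M$.*

*Proof.* Part (a) is the classical energy inequality. Write $\Delta^j/j!$ as an integral over ordered times $t_1<\dots<t_j$. Condition on $\mathcal F_{t_{j-1}}$ to integrate out $t_j$, and repeat.

For (b), Chebyshev's inequality gives $P(|U_1|\le L+2M\mid\mathcal G)\ge3/4$ on $\{|U_0|\le L\}$. Hence $\mu(|U_0|\le L)\le\frac43\Gamma(L+2M)$. Summing over the shells $2^jL<|U_0|\le2^{j+1}L$ gives the second bound. ∎

**Lemma 2.** *Let $\alpha$ be any effort process with $E[\int_t^1|\alpha_w|\,dw\mid\mathcal F_t]\le\varepsilon(s)\sqrt s$ for all $t\ge1-s$, where $\varepsilon(s)\to0$ as $s\to0$. Put $\Gamma_h=\sup_{r\ge h}P(|R|\le r)/r$. Then $|I_h(Z)|\le o(1)\,\Gamma_h$, uniformly over $\mathcal F_0$-measurable $Z$ with $|Z|\le1$.*

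*Proof.* Fix $\eta\in(0,1)$, and take $\ell=h/\eta$ and $s=\ell^2$. Then $N$ is standard normal, and Lemma 1 applies with $m=\varepsilon(s)$ and $\Gamma=\Gamma_h$. With $g=1_{[0,\eta)}-1_{[-\eta,0)}$,

$$|I_h(Z)|\le\frac1\eta\int\big|E[g(U_1)\mid\mathcal G]\big|\,d\mu.$$

The mean value theorem for the normal density gives $|E[g(U_0+N)\mid\mathcal G]|\le A\eta^2/(1+U_0^2)$, with $A$ free of $\eta$. By Lemma 1(b), this bound integrates to at most $A\eta^2\Gamma_h$.

It remains to bound $J=E[\,|g(U_1)-g(U_0+N)|\mid\mathcal G]$. The two values differ only if $\Delta>\delta$ or $U_0+N$ lies within $\delta$ of $\{-\eta,0,\eta\}$. Thus $J\le2\varepsilon(s)/\delta+A\delta$ for every $\delta>0$, and $J\to0$ uniformly. Chebyshev's inequality also gives $J\le A/U_0^2$ on $\{|U_0|\ge2\}$. By Lemma 1(b), $\int J\,d\mu\le\{o(1)L+A/L\}\Gamma_h$ for each $L\ge2$, so $\int J\,d\mu=o(1)\Gamma_h$.

Hence $|I_h(Z)|\le\{A\eta+o(1)\}\Gamma_h$. Let $\eta\to0$. ∎

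### B.2. Proof of Theorem 2(i) and Corollary 2

Fix $\varepsilon>0$, and choose $x_0$ such that $C(x)\ge x^2/\varepsilon^2$ for $x\ge x_0$. For all $x\ge0$ and $s>0$,

$$x\le x_0+\varepsilon/\sqrt s+\varepsilon\sqrt s\,C(x).$$

By (5), for $t\ge1-s$,

$$E\Big[\int_t^1|\alpha_w|\,dw\,\Big|\,\mathcal F_t\Big]\le x_0s+\varepsilon(1+\bar\beta)\sqrt s.$$

Since $\varepsilon$ is arbitrary, Lemma 2 applies.

In a Nash equilibrium, each party can stop its own effort and lose at most its prize. Each party's effort therefore satisfies the same bound, and so does their sum up to a constant factor. Since $\Gamma_h$ is bounded by hypothesis, Corollary 2 follows.

For Theorem 2(i), we must show that $\Gamma_h$ is bounded. Condition on the sign of $\beta$. By (3) and (4), the window of length $h$ on the less preferred side has probability at most $\bar qh$. Therefore

$$\frac{P(|R|\le r)}r\le\frac{P(-2r\le R<2r)}r\le4\bar q+2|I_{2r}(1)|.$$

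By Lemma 2, the right side is at most $4\bar q+\Gamma_{2r}/2$ for all $r$ below some $r_0$. Hence $\Gamma_h\le\max\{1/r_0,\ 4\bar q+\Gamma_h/2\}$. Because $\Gamma_h$ is finite, $\Gamma_h\le\max\{1/r_0,8\bar q\}$. Lemma 2 now gives the claim for each sign, and thus for the population. ∎

### B.3. Proof of Theorem 2(ii)

By (2), it suffices to rule out $E[\rho(h)]=o(h)$. Suppose that it holds.

*Reduction.* Condition on an event $\{\beta\ge b\}$ of positive probability, with $b>0$. The supposition continues to hold because $\rho\ge0$. If all prizes are negative, reflect the score first. The preferred half-line is then open, which affects none of the estimates below.

Let $f_0=-G_1'(0)$. Zero effort shows that $\bar u_\xi(-\infty)=1$. A strategy with nonnegative payoff costs at most $\bar\beta$ and so has bounded expected displacement, which shows that $\bar u_\xi(\infty)=0$. Thus $m_\xi$ is a probability measure, and $f_0>0$ by (3).

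By (4), both $P(0\le R<h)$ and $P(-h\le R<0)$ equal $f_0h+o(h)$. Consequently, $P(|R|\le r)\le\Gamma r$ for some $\Gamma$ and all $r>0$. Moreover, as $\ell\to0$,

$$\mu(U_1\in I)\to f_0\,|I|\quad\text{for every bounded interval }I.\tag{6}$$

*Choice of scales.* By hypothesis, there are $k<\infty$ and $y_n\to\infty$ with $C(y_n)\le ky_n^2$. In particular, $C$ is finite and continuous. Let $x_n$ minimize $C(x)/x^3$ over $[1,y_n]$, a choice in the style of Pólya peaks. Then $C(x_n)/x_n^3\le k/y_n$, so $x_n\to\infty$ and $C(x_n)\le kx_n^2$.

Fix $\lambda\in(0,1)$ so small that

$$b\gamma>\lambda,\qquad\text{where }\gamma=\Phi\big(\tfrac12\sqrt{\lambda/k}\big)-\tfrac12.$$

This is possible because $\gamma$ is of order $\sqrt\lambda$. Take $s=\lambda/C(x_n)$ and $\ell=x_n/C(x_n)$, both of which tend to zero. Constant effort $x_n$ over the last $s$ units of time costs $\lambda$ and raises the rescaled score by $\lambda$. The variance of $N$ is at most $k\lambda$.

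For $\varepsilon\in(0,1]$ and large $n$, the choice of $x_n$ gives $C(\varepsilon x_n)\ge\varepsilon^3C(x_n)$. Convexity then gives $x\le\varepsilon x_n+\ell C(x)/\varepsilon^2$ for all $x\ge0$. Hence

$$\Delta\le\varepsilon\lambda+K/\varepsilon^2.\tag{7}$$

The same pointwise inequality with $\varepsilon=1$, together with (5), shows that Lemma 1(a) holds with $m=1+\bar\beta$. Lemma 1(b) therefore applies with constants free of $n$.

*Step 1: effort near the cutoff is negligible.* Fix $L\ge1$ and $L'>L$. Suppose the cutoff were $L'\ell$, and consider stopping effort at time $1-s$ on $\{|U_0|\le L\}$. The gain over the chosen strategy cannot exceed the regret $\beta\rho^+(L'\ell)$. Thus

$$\int_{|U_0|\le L}K\,d\mu\le\bar\beta\,\mu(|U_0|\le L,\ U_1\ge L')+\frac{\bar\beta\,E[\rho(L'\ell)]}\ell\le\frac{AL}{(L'-L)^2}+o(1).$$

Let $n\to\infty$ and then $L'\to\infty$. The left side tends to zero. By (7), and because $\varepsilon$ is arbitrary,

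$$\int_{|U_0|\le L}\Delta\,d\mu\to0\quad\text{for every }L.\tag{8}$$

*Step 2: positions at time $1-s$ are locally uniform.* By Lemma 1(b), along a subsequence the distribution of $U_0$ under $\mu$ converges vaguely to a measure $\nu$ of at most linear growth. We may also assume that the variance of $N$ converges to some $\sigma^2\ge0$.

Let $\psi$ be Lipschitz with compact support. By (6), $\int\psi(U_1)\,d\mu\to f_0\int\psi(x)\,dx$. By (8), replacing $U_1$ with $U_0+N$ changes the integral over $\{|U_0|\le L\}$ by $o(1)$. For large $L$, Chebyshev's inequality and Lemma 1(b) bound both integrals over $\{|U_0|>L\}$ by $A/L$.

It follows that the convolution of $\nu$ with $N(0,\sigma^2)$ is $f_0$ times Lebesgue measure. Taking Fourier transforms of tempered distributions gives $e^{-\sigma^2\omega^2/2}\hat\nu=2\pi f_0\delta_0$. The Gaussian factor is smooth, never vanishes and equals one at zero. Hence $\nu$ is itself $f_0$ times Lebesgue measure. For $H=\{-\lambda<U_0<0\}$, we obtain $\liminf\mu(H)\ge f_0\lambda>0$.

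*Step 3: a profitable deviation.* At the true cutoff, switch to constant effort $x_n$ on $H$ from time $1-s$. The expected gain, divided by $\ell$, is

$$\int_H\big[\beta\,(1\{U_0+N+\lambda\ge0\}-1\{U_1\ge0\})-\lambda+K\big]\,d\mu.$$

The difference of indicators is at least $1\{-\lambda\le U_0+N<0\}-1\{U_0+N<0\le U_1\}$.

On $H$, the first of these events requires $N$ to lie in an interval of length $\lambda$ that contains zero. Its conditional probability is therefore at least $\gamma$. The second event implies $0\le U_1<\Delta$. For every $\varepsilon>0$, its $\mu$-measure within $H$ is thus at most

$$\mu(0\le U_1\le\varepsilon)+\mu(H,\ \Delta>\varepsilon)=f_0\varepsilon+o(1),$$

by (6) and (8). The rescaled gain is therefore at least $(b\gamma-\lambda)\mu(H)-o(1)$, which is positive for large $n$ in the subsequence. This contradicts optimality. ∎

### B.4. Proof of Theorem 3

Let $1<p<2$, and rescale the prizes so that $\kappa=1$. Suppose, to the contrary, that $P(|R|\le r)\le\Gamma r$ for some $\Gamma$ and all $r>0$. Condition on $\{\beta\ge b\}$ as in B.3, so that again $f_0=-G_1'(0)>0$.

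Take $\ell=s^{1-1/p}$ and let $s\to0$. The variance of $N$ is $s^{2/p-1}$, which tends to zero. By Hölder's inequality, for any $t\ge1-s$,

$$\frac1\ell\int_t^1|\alpha_w|\,dw\le\Big(\int_t^1|\alpha_w|^p\,dw\Big)^{1/p}.\tag{9}$$

With (5), this shows that both parts of Lemma 1 apply with constants free of $s$. Put $\bar K=E[K\mid\mathcal G]$. We derive incompatible bounds on $\int\bar K^{1-1/p}\,d\mu$.

*Lower bound.* If the cutoff rises by $\eta$, a unit can keep its treatment status by adding $\eta/s$ to its effort after time $1-s$. Hence

$$G_1(0)-G_1(\eta)\le\frac1bE\int_{1-s}^1\big\{(|\alpha_t|+\eta/s)^p-|\alpha_t|^p\big\}\,dt.$$

Divide by $\eta$ and let $\eta\downarrow0$. Dominated convergence and Jensen's inequality give

$$f_0\le\frac pb\,E\Big[\frac1s\int_{1-s}^1|\alpha_t|^{p-1}\,dt\Big]\le\frac pb\,E\big[(K/s)^{1-1/p}\big]\le\frac pb\int\bar K^{1-1/p}\,d\mu.\tag{10}$$

*Upper bound far from the cutoff.* By (5),

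$$\bar K\le\bar\beta\,P(U_0+N<0\le U_1\mid\mathcal G)\le\bar\beta\,P(|N|+\Delta\ge|U_0|\mid\mathcal G).$$

All conditional moments of $|N|+\Delta$ are bounded by Lemma 1(a). Markov's inequality with a sufficiently high moment gives $\bar K^{1-1/p}\le A/U_0^2$ on $\{|U_0|\ge1\}$. Thus $\{|U_0|>L\}$ contributes at most $A/L$ to the integral in (10).

*Upper bound near the cutoff.* Fix $\varepsilon>0$. Let $T$ be the first time in $[1-s,1]$ at which $X_t\ge\varepsilon\ell$, with $T=1$ if there is none. By (5), the expected cost after $T$, given $\mathcal F_T$, is at most $\bar\beta\,\Phi(-\varepsilon\ell/\sqrt s)$, which tends to zero.

On $\{U_0>\varepsilon\}$ we have $T=1-s$, so $\bar K=o(1)$ uniformly. On $\{U_0\le\varepsilon\}$, the event $U_1>2\varepsilon$ requires the score to rise by more than $\varepsilon\ell$ after $T$. By (9) and the vanishing variance of the rescaled noise, this event has conditional probability $o(1)$ uniformly. Since (5) gives $\bar K\le\bar\beta P(U_1\ge0\mid\mathcal G)$, in both cases

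$$\bar K\le\bar\beta\,P(0\le U_1\le2\varepsilon\mid\mathcal G)+o(1).$$

Therefore $\int_{|U_0|\le L}\bar K\,d\mu\le A\varepsilon+o(1)$. Because $\varepsilon$ is arbitrary, this integral tends to zero. By Hölder's inequality and Lemma 1(b), so does $\int_{|U_0|\le L}\bar K^{1-1/p}\,d\mu$.

Letting $s\to0$ and then $L\to\infty$ contradicts (10). Hence, for $p<2$, the score has no density that is bounded near the cutoff. For $p>2$, Theorem 2 gives local randomization. For $p=2$, Example 2 has a continuous density and violates (1). ∎
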